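\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\def\pa{\partial}
\def\d{{\rm d}}
\def\E{\mathbb E}
\def\R{\mathbb R}
\def\G{\mathcal G}
\def\F{\mathcal F}
\def\A{\mathcal A}
\def\bpsi{\bar\psi}
\def\half{\tfrac12}

\begin{document}
\title{\textbf{On Stochastic Quantisation of Supersymmetric Quantum Mechanics at Arbitrary Coupling}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve a supersymmetric stochastic quantisation of interacting $N=2$ quantum mechanics, on the whole line and without cutoff, for every polynomial superpotential with $W''>0$. The kernel is the $M\to\infty$ member of a family introduced by Baulieu, whose convergence had been checked for free fields. We construct a solution of its Fokker--Planck equation from a real stochastic wave equation and a random fermion propagator. We prove that it satisfies the Ward identities of both supersymmetries at every stochastic time, and that all its correlation functions converge to those of the path integral. The relaxation rates are exactly the energy levels of the quantum Hamiltonian.
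\end{abstract}

\section{Introduction}

Stochastic quantisation \cite{PW} obtains Euclidean correlation functions as the limit of an evolution in an additional time $\tau$. For a supersymmetric theory one wants this evolution to preserve supersymmetry, and one wants it to converge.

The first requirement is algebraic and is well understood. Superfield Langevin equations go back to \cite{BGZ,Ish}. They were developed for gauge theories in \cite{Nak}, and their noiseless versions are the supersymmetric gradient flows of \cite{KKU}. For $N=2$ quantum mechanics, Baulieu \cite{Bau} determined a family of covariant kernels depending on a mass $M$. He checked convergence from the eigenvalues of the drift when the superpotential is quadratic. With interactions, his identification of the limit assumes that the limit exists.

The second requirement is harder, because there is no positivity to rely on. Part of the noise is Grassmann valued, and its bosonic covariance is indefinite. Rigorous work on fermionic Langevin equations has dealt with a cutoff Yukawa model whose boson is integrated out \cite{ABDG}, and with local in time solutions of singular equations coupling bosons and fermions \cite{CHP1,CHP2}. Those models are more singular than ours. We know of no convergence theorem beyond perturbation theory for an interacting supersymmetric Langevin equation, even in one dimension.

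In this note we prove such a theorem, with no restriction on the size of the coupling. It applies for instance to $W'=mq+gq^3$ for all $m,g>0$. Three facts make this possible. At $M=\infty$, a Gaussian convolution turns the auxiliary field into the momentum of a real wave equation with friction $2W''(q)$. The fermions are then described by one random propagator. Finally, the solution of the wave equation restricts, on every characteristic line, to the ground state diffusion of the model. The whole relaxation is thereby reduced to that of one degree of freedom.

Several ingredients come from earlier work. Second order Langevin equations were proposed in \cite{RSS}, see also \cite{BW}, and recent convergence rates for bosons with constant friction are in \cite{BDL}. Hyperbolic equations designed to carry a given diffusion along coordinate lines were studied by Norris \cite{Nor}, and reversals of hyperbolic equations by Dalang and Walsh \cite{DW}. We use multiple integrals in the plane of the type of \cite{WZ,CW}. Representing fermions by random Gaussian states is an idea of \cite{CD}. Our proof of the Ward identities is a two-dimensional version of the argument of Nicolai \cite{Nic} and of Parisi and Sourlas \cite{PS}. Otherwise we only need standard stochastic calculus \cite{RY,Wal}.

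\section{A reminder of the model and of its kernels}

The multiplet is $(q,\psi,\bpsi,A)$, and the Euclidean action is \cite{Wit}
\begin{equation}
S=\int\d t\,\Big(\half(\pa_tq)^2-\half A^2+AW'(q)+\bpsi\big(\pa_t+W''(q)\big)\psi\Big).
\end{equation}
It is invariant under the odd derivations
\begin{equation}
\begin{aligned}
Qq&=\psi,& Q\psi&=0,& Q\bpsi&=-A-\pa_tq,& QA&=-\pa_t\psi,\\
\bar Qq&=\bpsi,& \bar Q\bpsi&=0,& \bar Q\psi&=A-\pa_tq,& \bar QA&=\pa_t\bpsi .
\end{aligned}
\end{equation}
They are exchanged by the \emph{mirror} map $t\to-t$, $\psi\to\bpsi$, $\bpsi\to-\psi$. Throughout, $W$ is a real polynomial with $m=\min W''>0$, normalised so that $W\ge0$. We set
\[
U=\half W'^2-\half W'',\qquad \sigma=\sqrt{2W''},\qquad\text{so that}\quad\sigma\sigma'=W''' .
\]
Test functions $g,h,k$ belong to $C_c^\infty(\R)$. We write $\psi(h)=\int h\psi\,\d t$, and similarly for the other fields, $(h,k)=\int hk\,\d t$, and $(h,F)=\int hF(q)\,\d t$ for a function $F$ of $q$. The algebra $\A$ of observables is generated by $A(h),\psi(h),\bpsi(h)$ and $(h,F)$ with $F$ polynomial.

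The path integral $\langle f\rangle$ on the line has its standard meaning. The field $q$ is the stationary solution of
\begin{equation}\label{diff}
\d q=-W'(q)\,\d t+\d(\text{Brownian motion}).
\end{equation}
Given $q$, the field $A$ is Gaussian with mean $W'(q)$ and covariance $-\delta(t-s)$, since it is integrated in the imaginary direction. The fermions obey the Wick rule with
\begin{equation}\label{Gq}
\langle\psi(t)\bpsi(s)\rangle_q=G_q(t,s)=\mathbf 1_{t>s}\exp\Big(-\int_s^tW''(q)\Big).
\end{equation}
The diffusion \eqref{diff} has generator $\mathcal L=\half\pa_y^2-W'\pa_y$, semigroup $P_s=e^{s\mathcal L}$, and reversible law $\mu\propto e^{-2W}\d y$. The operator $-\mathcal L$ is conjugate to the Hamiltonian $H=-\half\pa_y^2+U$. We call $0=E_0<E_1<\dots$ its eigenvalues and $\varphi_n$ its normalised eigenfunctions in $L^2(\mu)$. The partner Hamiltonian $H+W''$ has the same nonzero levels, so $E_1\ge m$.

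In these conventions, and after rescaling $\tau$ by $M=1/\epsilon$, the kernels of \cite{Bau} give
\begin{equation}\label{lang}
\begin{aligned}
\pa_\tau q&=-\frac{\delta S}{\delta A}-\epsilon\frac{\delta S}{\delta q}+\eta_q,&
\pa_\tau\psi&=-(1-\epsilon\pa_t)(\pa_t+W'')\psi+\eta_\psi,\\
\pa_\tau A&=-\frac{\delta S}{\delta q}-\epsilon\pa_t^2\frac{\delta S}{\delta A}+\eta_A,&
\pa_\tau\bpsi&=-(1+\epsilon\pa_t)(-\pa_t+W'')\bpsi+\eta_{\bpsi}.
\end{aligned}
\end{equation}
The covariances of the pairs $\eta_q\eta_q$, $\eta_q\eta_A$, $\eta_A\eta_A$ and $\eta_\psi\eta_{\bpsi}$ are $2\epsilon$, $2$, $2\epsilon\pa_t^2$ and $2(1-\epsilon\pa_t)$, acting on $\delta(t-t')\delta(\tau-\tau')$. These equations are covariant under $Q$ and $\bar Q$ for every $\epsilon$. The configurations invariant under both supersymmetries are those with $q=y$ constant and $A=\psi=\bpsi=0$.

\section{A real form of the kernel $M=\infty$}

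The bosonic noise in \eqref{lang} cannot be real. Let us conjugate the generator by the Wick ordering operator
\[
\mathcal W=\exp\Big(-\int\d t\,\frac{\delta^2}{\delta A(t)^2}\Big),
\]
which replaces $A$ by $A-2\delta/\delta A$. The matrix of bosonic second derivatives becomes
\[
\begin{pmatrix}\epsilon&\epsilon W''\\ \epsilon W''&2W''-\epsilon\pa_t^2\end{pmatrix}.
\]
For $\epsilon>0$ and $\deg W>2$ it is indefinite at large fields. For $\epsilon=0$ it is nonnegative as soon as $W$ is convex. We take $\epsilon=0$ from now on.

We use $Y=A+W'(q)$ as a coordinate instead of $A$. This change has no It\^o term, and it removes the product $AW''$ from the equations. The generator $L$ of \eqref{lang} then acts by
\begin{equation}\label{L}
\begin{aligned}
Lq&=Y-2W',& LY&=\pa_t^2q-W'W''+W'''\psi\bpsi,\\
L\psi&=-(\pa_t+W'')\psi,& L\bpsi&=(\pa_t-W'')\bpsi .
\end{aligned}
\end{equation}
It extends to polynomials as a second order operator, $L(f_1f_2)=(Lf_1)f_2+f_1Lf_2+\Gamma(f_1,f_2)$, whose nonzero contractions are
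\begin{equation}\label{Gam}
\Gamma(q(h),Y(k))=\Gamma(\psi(h),\bpsi(k))=2(h,k),\qquad \Gamma(Y(h),Y(k))=4(hk,W'').
\end{equation}
The product $\psi\bpsi(r)$ is defined by symmetric point splitting, that is, as the limit of $\psi(r+e)\bpsi(r)$ averaged over $e$ with an even approximate identity. Conjugation by $\mathcal W$ cancels the contraction $\Gamma(q,Y)$ and changes nothing else. After conjugation, $Y$ can be represented by a real field $\Pi$.

This paragraph is a formal argument, used only to guess the solution. In the coordinates
\[
u=\half(\tau+t),\qquad v=\half(\tau-t),\qquad \d t\,\d\tau=2\,\d u\,\d v,
\]
the bosonic equations become a wave equation driven by a real white noise $\xi$. By Girsanov's formula, the source $W'''\psi\bpsi$ can be traded for a weight $\exp\int\sigma'\psi\bpsi\,\xi$. There is no quartic term, since $(\psi\bpsi)^2=0$. The fermions are therefore Gaussian once $\xi$ is given. They propagate along $u$ and $v$, so that $t$ is monotone along each fermion line. All loops vanish except the tadpole $\psi\bpsi\to\half$. One is led to
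\begin{equation}\label{wave}
\pa_u\pa_vq+(\pa_u+\pa_v)W'(q)+U'(q)=\sigma(q)\,\xi ,
\end{equation}
and to a fermion propagator $\G_\tau(t,s)$ given by a sum over zigzag lines, with a vertex $-\sigma'\xi$ at each upper corner.

The next section constructs $q$, $\Pi$ and $\G$. Given $f\in\A$, we define a random variable $\hat f_\tau$ by evaluating $\mathcal Wf$ at $q=q(\cdot,\tau)$, $Y=\Pi_\tau$, and by the substitution
\begin{equation}\label{det}
\psi(h_1)\bpsi(k_1)\cdots\psi(h_n)\bpsi(k_n)\ \longrightarrow\ \det\G_\tau(h_i,k_j).
\end{equation}
Monomials with nonzero fermion number are set to zero. The same rule applies to the composite fields in \eqref{L}. The correlators at stochastic time $\tau$ are
\[
\omega^y_\tau(f)=\E\,\hat f_\tau ,
\]
where $y$ is the initial value of $q$.

\begin{theorem}
Let $W$ be a polynomial with $W''>0$, and let $y\in\R$.

\emph{(a)} The form $\omega_0^y$ is the evaluation at $q=y$, $A=\psi=\bpsi=0$. For every polynomial $f$ in the smeared fields $q,Y,\psi,\bpsi$, the Fokker--Planck equation holds:
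\[
\omega^y_T(f)=\omega^y_0(f)+\int_0^T\omega^y_\tau(Lf)\,\d\tau .
\]

\emph{(b)} For every polynomial $f$ in the smeared fields $q,A,\psi,\bpsi$ and every $\tau\ge0$, one has $\omega^y_\tau(Qf)=\omega^y_\tau(\bar Qf)=0$.

\emph{(c)} Let the test functions in $f\in\A$ be supported in $(-a,a)$, and put $\Phi_f(y)=\omega^y_a(f)$. Then $\Phi_f\in L^2(\mu)$, and for $\tau>a$
\begin{equation}\label{main}
\omega^y_\tau(f)=(P_{\tau-a}\Phi_f)(y)=\langle f\rangle+\sum_{n\ge1}e^{-E_n(\tau-a)}\,\varphi_n(y)\int\varphi_n\Phi_f\,\d\mu .
\end{equation}
The series converges absolutely. In particular $\omega_\tau^y(f)=\langle f\rangle+O(e^{-E_1\tau})$.

\emph{(d)} The construction and (a) extend to initial data $(q_0(t),A_0(t),0,0)$ with $q_0$, $\pa_tq_0$ and $A_0$ bounded and continuous. The correlators again tend to $\langle f\rangle$.
\end{theorem}

\section{Determination of the process at all stochastic times}

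We first truncate the superpotential. For large $\Lambda$, let $W_\Lambda=W$ on $[-\Lambda,\Lambda]$ and $W_\Lambda''=W''\circ c_\Lambda$. Here $c_\Lambda$ is smooth, is the identity on $[-\Lambda,\Lambda]$, is constant for $|y|\ge\Lambda+1$, and satisfies $0\le c_\Lambda'\le1$. Then $W_\Lambda'$ and $U_\Lambda'$ are Lipschitz, and $W_\Lambda''$ and $\sigma_\Lambda$ are bounded with all their derivatives. We drop the index $\Lambda$, and remove the truncation at the end of this section. Comparing degrees, one has, uniformly in $\Lambda$,
\[
W''\ge m,\qquad y^2+\sigma'^2\le C(1+W),\qquad \mathcal Le^W=\half(W''-W'^2)e^W\le C-e^W .
\]
Moreover $W',W'',W'''$ are bounded by a fixed polynomial. The diffusion \eqref{diff} started at $y$ therefore satisfies, uniformly in $\Lambda$ and in time,
\begin{equation}\label{mom}
\E\,e^{W(q)}\le e^{W(y)}+C,\qquad \|q\|_p+\|\sigma'(q)\|_p\le C\sqrt{p+W(y)} ,
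\end{equation}
where $\|\cdot\|_p$ is the $L^p$ norm over the noise and $p\geq2$.

\paragraph{The bosons.}
Let $\xi$ be a white noise of intensity $\d u\,\d v$ on the half-plane $\tau>0$. Let $\beta^0(u)$ be an independent two-sided Brownian motion, whose increments we locate on the line $\tau=0$. We call $\F_u$ and $\F^v$ the $\sigma$-fields generated by the noise with first coordinate at most $u$, and with second coordinate at most $v$. Put
\[
D_u(v,v')=\exp\Big(-\Big|\int_v^{v'}W''(q(u,v''))\,\d v''\Big|\Big).
\]
We define $q$ by the following It\^o equation in $u$, with $N=0$ at $\tau=0$:
\begin{equation}\label{N}
\begin{aligned}
q(u,v)&=y-\int_{-v}^uW'(q(u',v))\,\d u'+N(u,v),\\
\d N(u,v)&=D_u(v_0,v)\,\d N(u,v_0)+\int_{v_0}^vD_u(v',v)\,\sigma(q(u,v'))\,\xi(\d u,\d v').
\end{aligned}
\end{equation}
Here $v_0=-u$ and $\d N(u,-u)$ means $\d\beta^0(u)$. Since $D$ is multiplicative, the second line then holds for any intermediate $v_0$ as well.

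The coefficients of the noise form a vector of $\R\oplus L^2(v_0,v)$, which is a Lipschitz function of $q(u,\cdot)\in L^2(v_0,v)$. Picard iteration thus gives a unique solution, and $q(x)$ depends only on the noise in the past triangle $\Delta(x)=\{u'\le u,\ v'\le v,\ u'+v'\ge0\}$ of $x=(u,v)$. This vector changes by $O(\sqrt\delta)$ when $v$ changes by $\delta$. So $q$ has a continuous version, by Gronwall's lemma and Kolmogorov's criterion.

The essential point is that this vector has norm one, whatever $q$ is:
\begin{equation}\label{unit}
D_u(v_0,v)^2+\int_{v_0}^v2W''(q(u,v'))\,D_u(v',v)^2\,\d v'=1 .
\end{equation}
By L\'evy's theorem, $N(\cdot,v)$ is a Brownian motion. Hence \emph{along each line $v=$ const, the field $q$ is the diffusion \eqref{diff} started at $y$}. For the same reason, the second line of \eqref{N} at $v=\tau-u$ defines a Brownian motion $\beta^\tau(u)$. We set
\begin{equation}
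b_\tau(h)=2\int h(2u-\tau)\,\d\beta^\tau(u),\qquad \Pi_\tau=b_\tau+W'(q)-\pa_tq .
\end{equation}
Thus $b_\tau$ is a white noise in $t$ of variance $2$, and it represents $B=A+\pa_tq$.

We now recover the wave equation. From $\pa_vD_u(v',v)=-W''D_u(v',v)$ and the stochastic Fubini theorem, one has for a smooth function $h$ of $t=u-v$
\begin{equation}\label{master}
\big[h\,\d N\big]_{v_0}^{v_1}=-\int_{v_0}^{v_1}(h'+hW'')\,\d N\,\d v+\int_{v_0}^{v_1}h\sigma\,\xi(\d u,\d v).
\end{equation}
It\^o's formula gives $W''\d N=\d W'(q)+U'(q)\,\d u$. Taking $h=1$ and integrating over $\Delta(x)$, we find
\begin{multline}\label{mild}
q(x)=y+\tau W'(y)+\beta^0(u)-\beta^0(-v)-\int_{-v}^uW'(q(u',v))\,\d u'\\
-\int_{-u}^vW'(q(u,v'))\,\d v'-\int_{\Delta(x)}U'(q)\,\d u'\d v'+\int_{\Delta(x)}\sigma(q)\,\xi .
\end{multline}
This is the integral form of \eqref{wave}. The last integral is the same in the filtrations of $u$, $v$ and $\tau$, as one sees on Riemann sums. Gronwall's lemma in $\tau$ shows that \eqref{mild} has only one adapted solution. The equation is invariant under the mirror map $u\leftrightarrow v$, $\beta^0(u)\to-\beta^0(-u)$. Consequently $q$ also solves \eqref{N} with $u$ and $v$ exchanged, and it is the diffusion \eqref{diff} along the lines $u=$ const too.

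Next take $h\in C_c^\infty$ and integrate over the strip $0<\tau<T$. We use $\int\d v\int h\,\d N=\half\int_0^Tb_\tau(h)\,\d\tau$, and integrate by parts in $u$ the terms $h\,\d q$ and $h\,\d W'$. Equations \eqref{N} and \eqref{master} give
\begin{align*}
\big[q(h)\big]_0^T&=\int_0^T\big(q(h')-(h,W')+b_\tau(h)\big)\d\tau,\\
\big[b_\tau(h)+(h,W')\big]_0^T&=\int_0^T\big((h',W')-b_\tau(h')-(h,U')\big)\d\tau+2\int h\sigma\,\xi .
\end{align*}
Adding to the second line the first one written for $h'$, we obtain It\^o equations in $\tau$:
\begin{equation}\label{weak}
\d q(h)=\big(\Pi(h)-2(h,W')\big)\d\tau,\qquad
\d\Pi(h)=\big(q(h'')-(h,U')\big)\d\tau+2\int_th\sigma\,\xi .
\end{equation}
Here $\int_t$ denotes integration over a slice of thickness $\d\tau$. Since $\Pi_0=W'(y)+b_0$, these equations show that $\Pi$ is mirror covariant.

\paragraph{The fermions.}
For $x=(u,v)$ and $x'=(u',v')$, write $x'\prec x$ if $u'<u$ and $v'>v$. At equal $\tau$ this means $t'<t$. Consider the broken null line going from $x'$ down to $(u',v)$ and then up to $x$. If $x'\prec x$ and this line stays in $\tau\ge0$, let
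\[
G^0(x,x')=\exp\Big(-\int_v^{v'}W''(q(u',\cdot))-\int_{u'}^uW''(q(\cdot,v))\Big).
\]
Otherwise let $G^0=0$. For $x,x'$ in the strip $0\le\tau\le T$, define $\G_T=\sum_{n\ge0}\G_T^{(n)}$ by $\G_T^{(0)}=G^0$ and
\begin{equation}\label{series}
\G_T^{(n+1)}(x,x')=-\int_{0<\tau(z)<T}G^0(x,z)\,\sigma'(q(z))\,\G_T^{(n)}(z,x')\,\xi(\d z).
\end{equation}
Only points with $x'\prec z\prec x$ contribute. The integral is an It\^o integral in $u(z)$ for the filtration $\F_{u(z)}\vee\F^{v(x)}$, and its value is $\F_{u(x)}$-measurable. We write $\G_T(t,s)$ when both ends lie on the line $\tau=T$.

Call a random variable $Z$ \emph{exterior} to $(x,x')$ if it is $\F_{u(x')}\vee\F^{v(x)}$-measurable. Such a variable can be moved inside the integral \eqref{series}, and $ZG^0(x,z)\sigma'(q(z))$ is then exterior to $(z,x')$. We draw two consequences by induction on $n$.

The first is an estimate. The chains $x'\prec z_1\prec\dots\prec z_n\prec x$ have volume $\ell^{2n}/n!^2$, where $\ell^2=(u-u')(v'-v)$. Apply the Burkholder inequality $n$ times, and only then H\"older's inequality to the product of the $\sigma'(q(z_i))$. With $G^0\le1$ and \eqref{mom}, this gives
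\begin{equation}\label{Gbound}
\|\G_T^{(n)}(x,x')\|_p\le\frac{(C_p\ell)^n}{n!}\big(np+W(y)\big)^{n/2}.
\end{equation}
The series therefore converges in every $L^p$, and its norm is at most $C\exp(C\sqrt{W(y)})$ for bounded $\ell$. It follows that
\begin{equation}\label{fbound}
\|\hat f_\tau\|_p\le C_{f,p}\,e^{W(y)/4}\qquad\text{uniformly in $\tau$ and $\Lambda$.}
\end{equation}

The second is a description of $\G^{(n)}$ that does not refer to an order of integration. Let $\E_\zeta$ be the expectation after shifting $\xi$ and $\d\beta^0/\d u$ by deterministic, bounded, compactly supported functions, the shift of $\xi$ being $\zeta$. For an adapted integrand $J$ one has $\E_\zeta\int J\xi=\int\E_\zeta[J]\,\zeta$. Hence, for exterior $Z$ with all moments finite,
\begin{equation}\label{S}
\E_\zeta\big[Z\,\G_T^{(n)}(x,x')\big]=(-1)^n\int\E_\zeta[Z\,\Omega]\prod_{i=1}^n\zeta(z_i)\,\d z_i ,
\end{equation}
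where the integral is over chains in the strip and
\[
\Omega=G^0(x,z_n)\,\sigma'(q(z_n))\,G^0(z_n,z_{n-1})\cdots\sigma'(q(z_1))\,G^0(z_1,x').
\]
The Cameron--Martin densities of these shifts are total in $L^2$, so \eqref{S} with $Z=1$ characterises $\G^{(n)}_T$. Its right-hand side is mirror symmetric. Thus the mirror map sends $\G_T(t,s)$ to $\G_T(-s,-t)$, and \emph{$\omega^y_\tau$ is mirror invariant}.

To obtain the evolution of $\G$ in $\tau$, we single out the highest vertex of each chain. Fix $u'$ and $v$, and let $x_\tau=(\tau-v,v)$ and $x'_\tau=(u',\tau-u')$. These points cross at $\tau_*=u'+v$. Let
\[
I_\tau=\exp\int_0^\tau\big(W''(q(x_s))+W''(q(x'_s))\big)\d s .
\]
For $T>\max(\tau_*,0)$ we claim that
\begin{multline}\label{high}
I_T\,\G_T(x_T,x'_T)=\mathbf 1_{\tau_*\ge0}\,I_{\tau_*}\\
-\int_{0<\tau(z)<T}I_{\tau}\,\G_\tau(x_\tau,z)\,\sigma'(q(z))\,\G_\tau(z,x'_\tau)\,\xi(\d z),
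\end{multline}
where $\tau=\tau(z)$ and the integral is an It\^o integral in $\tau$. To see this, apply $\E_\zeta$ to the terms with $n$ vertices on both sides. On the right, use \eqref{S} first for $\G_\tau(x_\tau,z)$, to which all other factors are exterior. Then use it for $\G_\tau(z,x'_\tau)$, to which all remaining factors are exterior. The result is the integral over chains whose highest vertex is $z$. The product $I_\tau\Omega$ does not change when both ends are moved up from time $\tau(z)$ to time $T$. We thus get \eqref{S} for the left-hand side, and the claim follows by summing with \eqref{Gbound}.

Multiply \eqref{high} by $I_T^{-1}h(T-2v)k(2u'-T)$ and integrate with $4\,\d u'\d v$. The unit jump of $\G$ at $\tau_*$ produces a source term, and we obtain the Riccati equation
\begin{multline}\label{ric}
\d\G(h,k)=\big(\G(h'-W''h,k)-\G(h,k'+W''k)+2(h,k)\big)\d\tau\\
-\int_r\G(h,r)\,\sigma'(q(r))\,\G(r,k)\,\xi ,
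\end{multline}
where $r$ runs over the slice at time $\tau$.

\paragraph{Proof of (a).}
At $\tau=0$ one has $q=y$ and $\G=0$, and the Wick polynomials of $b_0$ have zero mean. This is the required initial condition.

Apply It\^o's formula to $\hat f_\tau$, using \eqref{weak} and \eqref{ric}. The local martingales are martingales by the above bounds. We compare the drift with $\mathcal WL\mathcal W^{-1}$.

The drift of $q$ gives $Lq$, and the bracket of $\Pi$ with itself gives $\Gamma(Y,Y)$. The drift in \eqref{ric} gives $L\psi$, $L\bpsi$ and $\Gamma(\psi,\bpsi)$. The bracket of $\G(h_i,k_j)$ with $\G(h_{i'},k_{j'})$ is symmetric in $j,j'$. It drops out of the determinant, whose second derivatives are antisymmetric in $j,j'$.

There remain the drift of $\Pi$ and the mixed bracket
\[
\d\langle\Pi(g),\G(h,k)\rangle=-\int\d r\;g\,W'''\,\G(h,r)\,\G(r,k)\;\d\tau .
\]
Since $-U'=-W'W''+\half W'''$, they give the bosonic part of $LY$, together with $W'''(q(r))$ times
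\begin{equation}\label{border}
\half\det\G(h_i,k_j)-\sum_{i,j}{\rm cof}_{ij}\;\G(h_i,r)\,\G(r,k_j),
\end{equation}
where ${\rm cof}_{ij}$ are the cofactors. For $\tau>0$, \eqref{Gbound} shows that $\G_\tau(r+e,r)$ tends to $1$ in $L^p$ as $e\downarrow0$, and it vanishes for $e<0$. Also $\G_\tau(r+e,k)\to\G_\tau(r,k)$ in $L^p$ of $r$ and of the noise, locally in $r$, by continuity of translations. So \eqref{border} is exactly the determinant \eqref{det} with the point-split product $\psi\bpsi(r)$ inserted. This accounts for the last term of $LY$ and proves (a).

\paragraph{Removal of the truncation.}
Any two points of a triangle $\Delta$ are joined by two null segments, along which $q$ is the diffusion \eqref{diff}. Hence $\|q(x)-q(x')\|_p\le C|x-x'|^{1/2}$ uniformly in $\Lambda$. Kolmogorov's criterion then bounds $\E\sup_\Delta|q|^p$ uniformly in $\Lambda$.

By uniqueness for \eqref{mild}, stopped when $|q|$ reaches $\Lambda$, the solutions for all $\Lambda'\ge\Lambda$ coincide in $\Delta$ on the event $\sup_\Delta|q|<\Lambda$. Its probability tends to one. This defines the unique continuous adapted solution of \eqref{mild} for the polynomial $W$. The integrals defining $b$ and $\G$ also coincide on these events, by locality of the It\^o integral. With \eqref{fbound}, we conclude that $\hat f_\tau$ converges in every $L^p$.

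Statement (a) passes to the limit. So do the identities of the next two sections: \eqref{mom} and \eqref{fbound} dominate the averages over $y$, and $\langle f\rangle$ converges with the diffusion \eqref{diff}. We may therefore prove them with the truncation in place.

\section{Supersymmetry at finite stochastic time}

The idea is to regard $b_T$ as an input of the process. This is possible because the direction of $v$ in \eqref{N} can be reversed.

Fix $u$ and the path $q(u,\cdot)$ on an interval $[v_0,v_1]$. Given $(c,\phi)\in\R\oplus L^2(v_0,v_1)$, solve
\[
\pa_vn+W''n=\sigma\phi,\qquad n(v_0)=c,
\]
and put $\tilde\phi=\sigma n-\phi$. Since $\sigma^2=2W''$, one has
\begin{equation}\label{rev}
-\pa_vn+W''n=\sigma\tilde\phi,\qquad \phi^2-\tilde\phi^2=\pa_v(n^2).
\end{equation}
The map $(c,\phi)\mapsto(n(v_1),\tilde\phi)$ is thus an isometry. It is onto, since its inverse is the same map with $v$ reversed. Equation \eqref{N} says that $\d N(u,\cdot)$ is $n$ when $\phi$ is $\xi(\d u,\cdot)$. Accordingly we define
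\[
\tilde\xi(\d u,\d v)=\sigma(q)\,\d N(u,v)\,\d v-\xi(\d u,\d v).
\]
An adapted orthogonal transformation of a cylindrical Brownian motion is again one, by L\'evy's theorem. So $\d N(u,v_1)$ and the restriction of $\tilde\xi$ to $[v_0,v_1]$ are independent standard noises for the filtration $\F_u$, and
\begin{equation}\label{back}
\d N(u,v)=D_u(v,v_1)\,\d N(u,v_1)+\int_v^{v_1}D_u(v,v')\,\sigma(q(u,v'))\,\tilde\xi(\d u,\d v').
\end{equation}

Take $v_0=-u$ and $v_1=T-u$, and start at an abscissa $u_0$ to the left of all test functions. The equation \eqref{back} is Lipschitz. It expresses $q$ in the strip as a functional of three independent inputs: $q(u_0,\cdot)$, $\tilde\xi$ and $\beta^T$. Let $\pa_k$ be the derivative along the shift
\[
\d\beta^T\to\d\beta^T+2\lambda\,k(2u-T)\,\d u ,
\]
with the other two inputs fixed. The $j$-th derivative of the coefficients with respect to $q(u,\cdot)$ is a bounded multilinear map on $L^{2j}(\d v)$. Gronwall's lemma, applied to the Taylor remainders in the norms $\sup_v\|\cdot\|_p$, shows that $q$ is smooth in any finite number of such shifts, in every $L^p$. Differentiating the Cameron--Martin formula, we get, for polynomials $X$ in $q$ and its derivatives along the shifts,
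\begin{equation}\label{ibp}
\E\big[:\!b_T(g_1)\cdots b_T(g_r)\!:X\big]=\E\big[\pa_{g_1}\cdots\pa_{g_r}X\big].
\end{equation}
The Wick ordering here is the one produced by $\mathcal W$.

Let us compute $\pa_kq$. Vary $q$ in the first equation of \eqref{rev}, at fixed $\tilde\phi$. One finds
\[
-\pa_v\delta n+W''\delta n=(\sigma'\tilde\phi-\sigma\sigma'n)\,\delta q=-\sigma'\phi\,\delta q .
\]
The original noise $\xi$ has reappeared. Therefore $\pa_kq$ vanishes at $\tau=0$ and at $u=u_0$, and it solves
\[
\d\,\pa_kq=-W''\pa_kq\,\d u+2k\,D_u(v,T-u)\,\d u-\int_v^{T-u}D_u(v,v')\,(\sigma'\pa_kq)(u,v')\,\xi(\d u,\d v').
\]
By variation of constants, the Picard series of this linear equation is \eqref{series}, smeared with $k$. We have proved that
\begin{equation}\label{nic}
\pa_kq(h)=\G_T(h,k).
\end{equation}
Thus the fermion propagator is the Jacobian of a random Nicolai map $b_T\mapsto q(\cdot,T)$.

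\paragraph{Proof of (b).}
Use $B$ instead of $A$, so that $Q\bpsi=-B$ and $QB=0$. By fermion number it suffices to consider
\[
f=\bpsi(k_0)\prod_{i=1}^n\psi(h_i)\bpsi(k_i)\;F\prod_{l=1}^rB(g_l),
\]
with $F$ a polynomial in the smeared $q$. Let $J_j$ be the minor of the $n\times(n+1)$ matrix $\pa_{k_{j'}}q(h_i)$ obtained by deleting the column $j'=j$. By \eqref{ibp} and \eqref{nic}, the action of $Q$ on $F$ contributes $(-1)^j(\pa_{k_j}F)J_j$, summed over $j$. Its action on $\bpsi(k_j)$ contributes $-(-1)^j\pa_{k_j}(FJ_j)$. Hence
\[
\omega^y_T(Qf)=-\E\;\pa_{g_1}\cdots\pa_{g_r}\Big(F\sum_{j=0}^n(-1)^j\pa_{k_j}J_j\Big).
\]
The sum vanishes, because the second derivatives $\pa_{k_j}\pa_{k_{j'}}q$ are symmetric. The identity for $\bar Q$ follows from mirror invariance.

\section{The limit of infinite stochastic time}

\paragraph{Reduction to one variable.}
Let $x_0=(u_0,v_0)$ be the point with $t=0$ and stochastic time $\tau-a$. If $f$ is supported in $(-a,a)$, then $\hat f_\tau$ involves only $q$ and $\xi$ in the forward cone $u\ge u_0$, $v\ge v_0$. Indeed all its zigzag lines stay in this cone.

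In the cone, $q$ solves \eqref{N} with bottom line $v_0$. The driving noise consists of $N(\cdot,v_0)$ and of $\xi$ in the cone. It is standard by \eqref{unit}, and its increments are independent of $\F_{u_0}$. The initial datum is the edge $q(u_0,v)$, $v\ge v_0$. By the mirror property, this edge is the diffusion \eqref{diff} started at $q(x_0)$, and $q(x_0)$ has law $P_{\tau-a}(y,\cdot)$.

The same description applies to the cone with apex at the origin, where $q(0,0)=y$. So, given $q(x_0)=y'$, the cone of $x_0$ has the law of the cone of the origin for the initial value $y'$. This proves
\begin{equation}\label{cone}
\omega^y_\tau(f)=(P_{\tau-a}\Phi_f)(y).
\end{equation}
By \eqref{fbound}, $\Phi_f\in L^2(\mu)$. For $s>0$, the density $p_s(y,\cdot)$ of $P_s$ with respect to $\mu$ has squared $L^2(\mu)$ norm $p_{2s}(y,y)<\infty$. The eigenfunction expansion of \eqref{cone} therefore converges absolutely. To prove (c), it remains to show that
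\begin{equation}\label{eq}
\int\omega^y_a(f)\,\mu(\d y)=\langle f\rangle .
\end{equation}

\paragraph{The bosons in equilibrium.}
Take $y$ random with law $\mu$, and consider the square $0\le u,v\le a$. Its diagonal $u+v=a$ is the segment $|t|\le a$ at time $\tau=a$. Put $w=a-v$ and $\tilde q(u,w)=q(u,a-w)$.

The edge $\tilde q(0,\cdot)$ is a stationary diffusion \eqref{diff}, by reversibility. Equation \eqref{back} on $[0,a]$ is equation \eqref{N} for $(\tilde q,\tilde\xi)$. Hence $(\tilde q,\tilde\xi)$ has the same law as $(q,\xi)$ on the square. In particular it satisfies the mirror equation. Explicitly, the process
\[
\tilde N(u,w)=\tilde q(u,w)-\tilde q(u,0)+\int_0^wW'(\tilde q(u,w'))\,\d w'
\]
obeys the second line of \eqref{N} with $w$ as time, driven by $\tilde N(0,\cdot)$ and $\tilde\xi$. Evaluating that line on the diagonal $u=w$ defines a process
\begin{equation}\label{tb}
\tilde\beta(w)=\int_0^w\big\langle e_{w'},\d\Xi(w')\big\rangle .
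\end{equation}
Here $\Xi$ collects $\tilde N(0,\cdot)$ and the noise $\tilde\xi$ in the triangle $u\le w$. The vector $e_w\in\R\oplus L^2(0,w)$ is a smooth function of $\tilde q(\cdot,w)$, and it has norm one by \eqref{unit}.

Let $\mathcal H_w$ be generated by $\tilde q(0,0)$, by the whole of $\beta^a$ on $[0,a]$, and by $\Xi$ up to time $w$. These three inputs are independent, by the previous section. So $\Xi$ is a cylindrical Brownian motion for $\mathcal H_w$. By \eqref{back} with $v_1=a-u$, the field $\tilde q(u,w)$ is $\mathcal H_w$-measurable for $u\le w$. Thus \eqref{tb} is also an It\^o integral for $\mathcal H_w$, and $\tilde\beta$ is a Brownian motion independent of $\beta^a$ and $\tilde q(0,0)$.

Approximate the diagonal by staircases of null segments. The increments of $N$ along the $u$-steps sum to $\beta^a$ in the limit, and those of $\tilde N$ along the $w$-steps sum to $\tilde\beta$. This follows from the It\^o isometry and the $O(\sqrt\delta)$ continuity of the coefficients. Along the diagonal, where $t=2w-a$, we obtain
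\begin{equation}\label{diag}
\d q=-W'(q)\,\d t+\d\beta^a+\d\tilde\beta,\qquad (b_a-\pa_tq)\,\d t=W'(q)\,\d t+\d\beta^a-\d\tilde\beta .
\end{equation}
The processes $\beta^a\pm\tilde\beta$ are independent standard Brownian motions in $t$. So $q$ is the stationary diffusion \eqref{diff}. The field representing $A$ is $W'(q)$ plus an independent white noise of variance $1$, and $\mathcal W$ changes this variance into $1-2=-1$. This is the bosonic part of $\langle\cdot\rangle$.

\paragraph{The fermions in equilibrium.}
Let $\mathcal D$ be generated by $\tilde q(0,0)$, $\beta^a$ and $\tilde\beta$. By \eqref{diag}, all bosonic factors of $\hat f_a$ are $\mathcal D$-measurable. We must show that
\begin{equation}\label{cond}
\E\big[\det\G_a(h_i,k_j)\,\big|\,\mathcal D\big]=\det G_q(h_i,k_j).
\end{equation}
The shift $\pa_k$ leaves $\tilde q(0,0)$ and $\Xi$ fixed. Hence
\[
\chi_k=\pa_k\tilde\beta=\int\langle\pa_ke,\d\Xi\rangle
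\]
is an $\mathcal H$-martingale with all moments finite. Its bracket with $\tilde\beta$ vanishes, because $\|e\|=1$. Differentiating \eqref{diag} gives
\[
\d\,\pa_kq=-W''\pa_kq\,\d t+k\,\d t+\d\chi_k .
\]
We solve this equation, integrate by parts in $\chi_k$, and use \eqref{nic}. The result is
\[
\G_a(h_i,k_j)=G_q(h_i,k_j)+\int_0^a\gamma_i(w)\,\chi_{k_j}(w)\,\d w ,
\]
with bounded $\mathcal D$-measurable functions $\gamma_i$.

Expand the determinant by rows. Each term other than $\det G_q$ is an integral of $\mathcal D$-measurable factors times a minor $\Theta(a)$ of some order $r\ge1$, where
\[
\Theta(w)=\det\big[\chi_{k_j}(\min(w_i,w))\big]_{r\times r}.
\]
The brackets $\langle\chi_{k_j},\chi_{k_{j'}}\rangle$ are symmetric in $j,j'$, so they cancel in It\^o's formula for $\Theta$. Thus $\Theta$ is a martingale that starts at zero and is orthogonal to $\tilde\beta$. By It\^o's representation theorem, any $Z\in L^2(\mathcal D)$ is the sum of an $\mathcal H_0$-measurable variable and a stochastic integral against $\tilde\beta$. Therefore $\E[Z\Theta(a)]=0$. This proves \eqref{cond}, hence \eqref{eq} and (c).

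\paragraph{Two-point functions.}
Let $0<t-s=2a\le2\tau$. The points $(t,\tau)$ and $(s,\tau)$ lie on the two edges of a cone with apex at time $\tau-a$. Given the value at the apex, these edges are independent diffusions. Also $\E\,\G^{(n)}=0$ for $n\ge1$. Writing $\iota(y)=y$, and using $\E_y\exp(-\int_0^aW'')=(P_a\iota)'(y)$ for the diffusion \eqref{diff}, we obtain
\begin{equation}
\begin{aligned}
\omega^y_\tau\big(q(t)q(s)\big)&=P_{\tau-a}\big[(P_a\iota)^2\big](y),\\
\omega^y_\tau\big(\psi(t)\bpsi(s)\big)&=P_{\tau-a}\big[((P_a\iota)')^2\big](y).
\end{aligned}
\end{equation}
Since $\mathcal L(F^2)-2F\mathcal LF=F'^2$, the second function is $2\pa_s$ of the first. This is a direct check of a Ward identity at finite $\tau$ and finite coupling.

The rate $E_1$ in (c) cannot be improved. Indeed $\omega^y_\tau(q(t))=(P_\tau\iota)(y)$, and $\int\varphi_1\iota\,\d\mu\ne0$ because $\varphi_1$ has zero mean and changes sign once.

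\paragraph{Proof of (d).}
In \eqref{N}, replace $y$ by $q_0(-2v)$, and $\d\beta^0$ by $\d\beta^0+(A_0+\pa_tq_0)\,\d u$. In \eqref{mild}, the term $y+\tau W'(y)$ becomes
\[
\half\big(q_0(t+\tau)+q_0(t-\tau)\big)+\half\int_{t-\tau}^{t+\tau}\big(A_0+W'(q_0)\big),
\]
which is mirror covariant. Each null line now carries the diffusion \eqref{diff} with an additional adapted drift. Since $D\le e^{-m\tau}$ between the initial line and time $\tau$, this drift is bounded by $Ce^{-m\tau}$. A bounded drift affects only the constants in \eqref{mom}, so the construction and the proof of (a) are unchanged.

Consider the forward cone of the point $x_1$ with $t=0$ and $\tau=\tau_1$. The fields in it are a fixed functional of $q(x_1)$, of the two processes driving its edges, and of $\xi$. The squared drifts of these two processes have integrals at most $Ce^{-2m\tau_1}$. Apply Girsanov's theorem to the edge along $v$, and then, conditionally on $\F_{u(x_1)}$, to the edge along $u$. The law of the cone has a density $\varrho$ with respect to the law without drifts, with $\|\varrho-1\|_2\le Ce^{-m\tau_1}$. By \eqref{mom} and \eqref{fbound}, for $\tau\ge\tau_1+a$,
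\[
\Big|\omega_\tau(f)-\E\,\omega^{q(x_1)}_{\tau-\tau_1}(f)\Big|\le Ce^{-m\tau_1},
\]
with $C$ independent of $\Lambda$. Remove the truncation and let $\tau\to\infty$. The second term tends to $\langle f\rangle$, by (c) and dominated convergence. Letting $\tau_1\to\infty$ completes the proof.

\section{Conclusion}

For every polynomial superpotential with $W''>0$, we have constructed a stochastic quantisation of $N=2$ quantum mechanics that converges to the path integral, fermions and auxiliary field included. From supersymmetric initial data, it preserves both supersymmetries at every $\tau$. An observable supported in an interval of length $2a$ depends on the history before time $\tau-a$ through a single number, the value of $q$ at the apex of its light cone. This is why the relaxation in stochastic time is governed by the physical Hamiltonian, as expressed by \eqref{main}.

The result has limits. We treated the kernel $M=\infty$, and convergence with interactions at finite $M$ remains open. Convexity is needed for the noise in \eqref{wave} to be real, so broken supersymmetry is not covered, and neither is the Wess--Zumino model. Finally, our correlators come from the unique solution of \eqref{mild} and from the explicit series \eqref{series}. We have not addressed uniqueness among arbitrary linear forms that satisfy the Fokker--Planck hierarchy.

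\end{document}
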